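\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\wt}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\bw}{\mathrm w}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}

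\title[Finite group actions and categorical resolutions]
{Finite group actions, categorical resolutions and smooth compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that equivariant resolution of singularities fails for DG categories in characteristic zero, even when a non-equivariant resolution exists. For every non-trivial finite group $G$ we construct a finite-dimensional DG algebra $F$ and an action of $G$ on $\Perf(F)$ which does not extend to any smooth and proper DG category containing $\Perf(F).$ We also construct an action of $G$ on a finite cell DG category which does not lift to any smooth categorical compactification.

Consequently, neither resolutions nor compactifications can be chosen functorially, and their existence does not descend along finite Galois covers. For instance, there is an $11$-dimensional $A_\infty$-algebra with no categorical resolution whose double cover has a finite-dimensional DG model.
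\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a quasi-projective variety $X$ over a field $\mk$ of characteristic zero. Then $X$ has a $G$-equivariant resolution of singularities, and if $X$ is smooth, it has a $G$-equivariant smooth compactification. This is a consequence of canonical desingularization \cite{BM}. Equivariant resolutions can also be constructed from non-equivariant ones \cite{AW}.

Both notions have analogues for DG categories. A \emph{categorical resolution} of a proper DG category $\cA$ is a fully faithful functor $\Perf(\cA)\to\Perf(\cC)$ with $\cC$ smooth and proper. A \emph{smooth compactification} of a smooth DG category $\cA$ is a functor $\Perf(\cC)\to\Perf(\cA)$ with $\cC$ smooth and proper which is a quotient functor up to direct summands.

Resolutions exist for proper schemes by Kuznetsov and Lunts \cite{KL}, and for proper connective DG algebras by Raedschelders and Stevenson \cite{RS}. We will use the following existence theorem of Orlov.

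\begin{theo}[\cite{O}]\label{th:Orlov}
Let $F$ be a DG algebra of finite total dimension over $\mk.$ Then $F$ has a categorical resolution. Moreover, $\Perf(F)$ embeds fully faithfully into $\Perf(X)$ for a smooth projective scheme $X.$
\end{theo}

Compactifications exist for derived categories of coherent sheaves \cite{E2} and for finite cell DG categories \cite{E3}. On the other hand, Efimov \cite{E1} found a proper DG algebra with no resolution, and a homotopically finitely presented DG algebra with no compactification. So the equivariant problem should be posed for those categories for which the non-equivariant one is solvable.

\begin{ques}\label{ques:main}
Let a finite group $G$ act on a DG category $\cA.$

1) If $\cA$ has a categorical resolution, does it have a $G$-equivariant one?

2) If $\cA$ has a smooth compactification, does it have a $G$-equivariant one?
\end{ques}

Actions and equivariant functors are understood in the homotopy coherent sense, see Section \ref{sec:prelim}. A positive answer would give a resolution, respectively a compactification, of the crossed product $\cA\rtimes G,$ which plays the role of the quotient stack.

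We have not seen Question \ref{ques:main} in print in this generality, but the related results known to us are all positive. Orlov resolves $F$ by an Auslander-type algebra which depends canonically on $F.$ Hence 1) holds when $G$ acts by automorphisms of a finite-dimensional DG algebra. If $G$ acts on a proper connective DG algebra, then the crossed product is connective, and \cite{RS} applies to it. For quotients of smooth projective varieties by automorphisms, and for many actions by autoequivalences, the equivariant category is known to embed into the derived category of a smooth projective variety \cite{BLS, P}.

We answer both parts of Question \ref{ques:main} in the negative, for every non-trivial group.

\begin{theo}\label{th:main}
Let $\mk$ be a field of characteristic zero and $G$ a non-trivial finite group.

1) There is a finite-dimensional DG algebra $F$ and an action of $G$ on $\Perf(F)$ whose crossed product has no categorical resolution. In particular, $\Perf(F)$ has a resolution but no $G$-equivariant resolution.

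2) There is a finite cell DG category $\cF$ and an action of $G$ on $\Perf(\cF)$ whose crossed product has no smooth compactification. In particular, $\Perf(\cF)$ has a smooth compactification but no $G$-equivariant one.
\end{theo}

\begin{cor}\label{cor:functorial}
There is no functorial resolution: the forgetful map from the $\infty$-groupoid of categorical resolutions to the $\infty$-groupoid of DG categories admitting a resolution (both taken up to Morita equivalence) has no section. The same holds for smooth compactifications.
\end{cor}

Indeed, an action is a map from $BG$ to the second $\infty$-groupoid, and its composition with a section would be an equivariant resolution.

Our crossed products are graded variants of the examples in \cite{E1}, and the obstructions from that paper apply to them. These obstructions come from Kaledin's degeneration theorem \cite{Ka}. What has to be proved is that the cyclic covers of these algebras have finite models.

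The reason is as follows. Both algebras are built from the DG algebra $C$ freely generated by an element and a null-homotopy of its square. On the $n$-fold cover, this element becomes an oriented cycle of $n$ arrows, and there are $n$ null-homotopies. If we keep only \emph{one} of them, we get a DG subalgebra which is smooth and proper. This choice destroys the cyclic symmetry, but it produces the finite models.

Section \ref{sec:prelim} contains the preliminaries. The smooth and proper subalgebra is studied in Section \ref{sec:subalgebra}. Parts 2) and 1) of Theorem \ref{th:main} are proved in Sections \ref{sec:smooth} and \ref{sec:proper} respectively. Neither of these two sections uses the other.

\section{Preliminaries on group actions, covers and obstructions}\label{sec:prelim}

Throughout, $\mk$ is a field of characteristic zero and the grading is cohomological. We identify a DG category with finitely many objects with a DG algebra $D$ equipped with idempotents $e_i,$ so that $e_jDe_i=\Hom(i,j).$ For a DG $A$-$R$-bimodule $M$ we write
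$$T(A,R;M)=A\oplus R\oplus M$$
for the triangular DG algebra. Up to quasi-isomorphism it depends only on the class of $M$ in the derived category of bimodules. By an \emph{iterated extension} of some objects we mean an object of the triangulated subcategory which they generate, without adding direct summands.

\subsection{Group actions}
An action of $G$ on a DG category is a functor from $BG$ to the $\infty$-category of small DG categories with Morita equivalences inverted. An equivariant functor is a morphism between such functors. The Morita model structure is combinatorial \cite{Ta}. Hence actions and equivariant functors are represented by strict ones, and the $\infty$-category of actions is obtained from the category of strict actions by inverting equivariant Morita equivalences \cite[Proposition 1.3.4.25]{L}.

For a strict action on $\cA,$ the crossed product $\cA\rtimes G$ has the same objects as $\cA,$ and
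\begin{equation}\label{eq:crossed}(\cA\rtimes G)(a,b)=\bigoplus_{g\in G}\cA(a,gb).\end{equation}
A functor $\cA\to\cA'$ is a \emph{homological epimorphism} if $\cA'\Lt_{\cA}\cA'\to\cA'$ is a quasi-isomorphism. Quotient functors, and hence compactifications, have this property.

\begin{lemma}\label{lem:crossed}
1) If a strictly equivariant functor $\cA\to\cA'$ is quasi-fully-faithful, a Morita equivalence, or a homological epimorphism, then so is $\cA\rtimes G\to\cA'\rtimes G.$

2) If $\cC$ is smooth and proper, then so is $\cC\rtimes G.$
\end{lemma}

\begin{proof}
The assertions on full faithfulness, Morita equivalences and properness follow from \eqref{eq:crossed} and the fact that a set of generators of a category also generates its crossed product.

As an $\cA$-bimodule, $\cA\rtimes G$ is the direct sum of the graphs of the elements of $G.$ Therefore $\cA'\rtimes G\simeq(\cA\rtimes G)\Lt_{\cA}\cA',$ and
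$$(\cA'\rtimes G)\Lt_{\cA\rtimes G}(\cA'\rtimes G)\simeq(\cA'\rtimes G)\Lt_{\cA'}(\cA'\Lt_{\cA}\cA').$$
This gives the assertion on homological epimorphisms.

Finally, the multiplication map $(\cC\rtimes G)\Lt_{\cC}(\cC\rtimes G)\to\cC\rtimes G$ is split by $|G|^{-1}\sum_g g\otimes g^{-1}.$ Its source is induced from the diagonal bimodule of $\cC,$ so it is perfect when $\cC$ is smooth.
\end{proof}

\subsection{Cyclic covers}
For the rest of the paper we fix a non-trivial cyclic subgroup $\Z/n\subset G,$ so that $n\geq 2.$ We put $S=\prod_{i\in\Z/n}\mk e_i.$

A \emph{weight grading} on a complex $X$ is a decomposition into subcomplexes $X=\bigoplus_{m\in\Z}X^{(m)}.$ We write $\bw(u)=m$ for $u\in X^{(m)}.$ Weights do not contribute to signs. The \emph{cover} of $X$ is the weight graded complex of $S$-bimodules $\wt X$ given by
$$e_j\wt Xe_i=\bigoplus_{m\equiv j-i\ (\mathrm{mod}\ n)}X^{(m)}.$$
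Thus every homogeneous element of $X$ has $n$ lifts, one starting at each vertex $i.$

The functor $X\mapsto\wt X$ is exact, and $\wt{X\otimes Y}=\wt X\otimes_S\wt Y.$ Hence it takes weight graded DG algebras to DG categories with the set of objects $\Z/n,$ and bimodules to bimodules. It commutes with tensor algebras, with the construction $T,$ and with derived tensor products. For ordinary algebras this is the usual Galois covering, see \cite{CM}.

Given a weight graded DG algebra $D,$ the group $\Z/n$ acts strictly on $\wt D$ by rotating the vertices. Let $D_G=G\times_{\Z/n}\wt D$ be the induced DG category. It is a disjoint union of $|G|/n$ copies of $\wt D,$ and $G$ permutes its objects simply transitively.

\begin{lemma}\label{lem:descent}
The crossed product $D_G\rtimes G$ is Morita equivalent to $D.$ If $D_G$ has a $G$-equivariant resolution, then $D$ has a resolution. If $D_G$ has a $G$-equivariant smooth compactification, then there is a homological epimorphism from a smooth and proper DG category to $\Perf(D).$
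\end{lemma}

\begin{proof}
All objects of $D_G\rtimes G$ are isomorphic, and their endomorphism algebra is $D$ by \eqref{eq:crossed}. The other assertions follow from Lemma \ref{lem:crossed}.
\end{proof}

\subsection{Finite cell categories}
A DG category is \emph{finite cell} if it has finitely many objects and is freely generated by homogeneous morphisms $v_1,\dots,v_r,$ where each $dv_s$ lies in the subcategory generated by $v_1,\dots,v_{s-1}.$ The following statement is due to Efimov \cite{E3}. We include the short argument.

\begin{prop}\label{prop:finite_cell}
The pretriangulated hull of a finite cell DG category is quasi-equivalent to a quotient $\cE/\cS,$ where $\cE$ is proper with a full exceptional collection, and $\cS$ is generated by finitely many objects. In particular, a finite cell DG category has a smooth compactification.
\end{prop}

\begin{proof}
We use induction on $r,$ the case $r=0$ being clear. Suppose that the assertion holds for $\cF,$ and let $\cF'$ be obtained by adding a generator $v:a\to b.$ Regard $dv$ as a closed morphism of degree zero from $a$ to a shift of $b.$ Let $X$ be its fiber, and choose a lift $X'\in\cE$ of $X.$

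Adjoin to $\cE$ a new object $e$ and a free closed morphism $e\to X'$ of degree zero. Then $\Hom(e,e)=\mk,$ $\Hom(e,Z)=\Hom(X',Z)$ and $\Hom(Z,e)=0$ for $Z\in\cE.$ So the pretriangulated hull $\cE'$ of the result is proper and has a full exceptional collection.

The quotient $\cE'/\cS$ is the hull of the category obtained from $\cF$ by freely adjoining an object $e$ and a closed morphism $e\to X.$ Such a morphism amounts to a closed morphism $u:e\to a$ and a null-homotopy of $dv\circ u.$ The further quotient by $\Cone(u)$ inverts $u,$ and therefore gives the hull of $\cF'.$
\end{proof}

\subsection{The obstructions}
Let $\Xi=\mk[\xi]/\xi^2,$ where $|\xi|=1$ and $\bw(\xi)=-1.$ Let $x$ be a variable with $|x|=0$ and $\bw(x)=1.$ For a DG algebra $U$ and a DG $\mk[x]$-$U$-bimodule $Y$ we define a DG $\Xi$-$U$-bimodule
\begin{equation}\label{eq:Psi}
\Psi(Y)=\Xi\otimes Y,\qquad d(1\otimes u)=1\otimes du+\xi\otimes xu,\quad d(\xi\otimes u)=-\xi\otimes du.
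\end{equation}
This is the Koszul complex computing $\mathbf R\Hom_{\mk[x]}(\mk,Y).$ The functor $\Psi$ is exact and preserves quasi-isomorphisms. We put $\overline O=\Psi(\mk[\veps]),$ where $\mk[\veps]$ is the algebra of dual numbers and $x$ acts by $\veps.$

We need two results of Efimov. Here $\mathsf B$ denotes the Connes--Tsygan differential on Hochschild homology.

\begin{prop}\label{prop:Efimov}
1) \cite[Corollary 3.3, Proposition 6.1]{E1} Let $B$ be a minimal finite-dimensional $A_\infty$-algebra. Suppose that $a\in B^0$ and $b\in B^1$ satisfy $\str_B(v\mapsto\mu_3(a,v,b))\neq0.$ Then $B$ has no categorical resolution.

2) \cite[proof of Theorem 4.2]{E1} The bimodule $\overline O$ is perfect, and the element $(\id\otimes\mathsf B)\ch(\overline O)$ of $HH_\bullet(\Xi^{op})\otimes HH_\bullet(\mk[\veps])$ is non-zero.
\end{prop}

In \cite{E1} the second statement is formulated for the structure sheaf of the divisor $x+\veps=0$ in $\mathbb A^1\times\operatorname{Spec}\mk[\veps].$ The functor $\Psi$ identifies the category of perfect complexes supported on $x=0$ with $\Perf(\Xi^{op}\otimes\mk[\veps]),$ and it takes this sheaf to $\overline O$ after the substitution $\veps\mapsto-\veps.$

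\begin{cor}\label{cor:obstruction}
Let $D$ be a DG algebra with homomorphisms $D\to\Xi$ and $D\to\mk[\veps]$ such that $\Xi\Lt_D\mk[\veps]\cong\overline O[1].$ Then there is no homological epimorphism from a smooth and proper DG category to $\Perf(D).$
\end{cor}

\begin{proof}
Let $\cC\to\Perf(D)$ be such a functor. Extension of scalars takes the diagonal bimodule of $\cC$ to the diagonal bimodule of $D,$ and then to $\overline O[1].$ So $\ch(\overline O)$ lies in the image of $HH_\bullet(\cC^{op})\otimes HH_\bullet(\cC).$ By Kaledin's theorem \cite{Ka}, $\mathsf B$ vanishes on $HH_\bullet(\cC).$ This contradicts Proposition \ref{prop:Efimov} 2).
\end{proof}

\section{A smooth and proper subalgebra of a cyclic cover}\label{sec:subalgebra}

As in \cite{E1}, consider the weight graded DG algebra
$$C=\mk\langle t_1,t_2\rangle,\qquad |t_1|=0,\quad |t_2|=-1,\quad \bw(t_i)=i,\quad dt_1=0,\quad dt_2=t_1^2.$$
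Its cover $\wt C$ is freely generated by the $n$ lifts $a_i:i\to i+1$ of $t_1$ and the $n$ lifts of $t_2.$ Let $r$ be the lift of $t_2$ starting at the vertex $-1.$ Then $dr=a_0a_{-1}.$ We put
$$Q=S\langle a_0,\dots,a_{n-1},r\rangle\subset\wt C,\qquad\Lambda=H^0(Q).$$
Thus $\Lambda$ is the path algebra of the oriented $n$-cycle modulo the single relation $a_0a_{-1}=0.$ It is a well-known Nakayama algebra of global dimension two.

\begin{lemma}\label{lem:Q}
The algebra $\Lambda$ is finite-dimensional and concentrated in weights $0,\dots,n.$ The projection $Q\to\Lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A basis of $\Lambda$ consists of the paths which do not have $0$ as an intermediate vertex. Such paths have length at most $n.$

To each monomial in $Q$ assign the path obtained by replacing every $r$ with $a_0a_{-1}.$ This decomposes $Q$ into a direct sum of complexes $Q_p$ indexed by paths $p.$ Since $n\geq2,$ we have $a_0\neq a_{-1},$ so different occurrences of $a_0a_{-1}$ in $p$ do not overlap. Hence $Q_p$ is a tensor product of copies of the acyclic complex $\mk r\to\mk a_0a_{-1},$ one for each occurrence. It is acyclic if there is at least one occurrence, and it equals $\mk p$ otherwise.
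\end{proof}

\begin{prop}\label{prop:filtration}
Let $U$ be a DG algebra and $Y$ a DG $Q$-$U$-bimodule. There is a DG $\Lambda$-$U$-bimodule $Y'$ with the following properties.

1) The restriction of $Y'$ to $Q$ is isomorphic to $Y$ in $D(Q^{op}\otimes U).$

2) $Y'$ has a finite filtration whose subquotients are shifts of the bimodules $\Lambda e_i\otimes e_jY.$

If $U$ and $Y$ are weight graded, then the construction respects the weights, up to shifts of weight in 2).
\end{prop}

\begin{proof}
Let $\Omega$ be the kernel of the multiplication $Q\otimes_SQ\to Q,$ and put $\Delta=\Cone(\Omega\to Q\otimes_SQ).$ As a graded bimodule, $\Omega$ is freely generated over $S$ by the elements $v\otimes1-1\otimes v,$ where $v\in\{a_0,\dots,a_{n-1},r\}.$ Those with $v=a_i$ are closed, and the differential of the last one lies in the sub-bimodule which they generate. So $\Delta$ is a semi-free bimodule with a finite filtration by shifts of the bimodules $Qe_i\otimes e_jQ.$

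Put $Y'=\Lambda\otimes_Q\Delta\otimes_QY.$ Then 2) is clear. For 1), consider the maps
$$Y\longleftarrow\Delta\otimes_QY\longrightarrow Y'.$$
The first is a quasi-isomorphism because $\Delta\to Q$ is a homotopy equivalence of right DG modules. The second is a quasi-isomorphism on each subquotient by Lemma \ref{lem:Q}.
\end{proof}

\section{A counterexample to equivariant compactification}\label{sec:smooth}

In this section we prove part 2) of Theorem \ref{th:main}. Regard $C$ as a $\mk[x]$-$C$-bimodule, with $x$ acting by left multiplication by $t_1.$ We obtain a weight graded $\Xi$-$C$-bimodule $O=\Psi(C).$ It is semi-free as a right $C$-module. Hence for the homomorphism $C\to\mk[\veps],$ $t_1\mapsto\veps,$ $t_2\mapsto0,$ we have
\begin{equation}\label{eq:O_bar}O\Lt_C\mk[\veps]\cong\overline O.\end{equation}

\begin{lemma}\label{lem:O}
1) The $\wt\Xi$-$\wt C$-bimodule $\wt O$ is an iterated extension of the representable bimodules $\wt\Xi e_i\otimes e_j\wt C.$

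2) $O$ is a perfect weight graded $\Xi$-$C$-bimodule.
\end{lemma}

\begin{proof}
1) The cover of $\mk[x]$ is the path algebra $S\langle a_0,\dots,a_{n-1}\rangle\subset Q.$ For a DG $\wt{\mk[x]}$-$\wt C$-bimodule $Y$ put $\wt\Psi(Y)=\wt\Xi\otimes_SY.$ The differential is given by \eqref{eq:Psi}, with $x$ and $\xi$ replaced by the sums of their lifts. This functor is exact and preserves quasi-isomorphisms, and $\wt O=\wt\Psi(\wt C).$

Apply Proposition \ref{prop:filtration} to the $Q$-$\wt C$-bimodule $\wt C,$ and restrict to $\wt{\mk[x]}.$ We see that $\wt C$ is an iterated extension of the bimodules $\Lambda e_l\otimes e_j\wt C.$ The finite-dimensional module $\Lambda e_l$ has a filtration by one-dimensional modules $\mk e_i$ on which all arrows act by zero. It remains to note that
$$\wt\Psi(\mk e_i\otimes e_j\wt C)=\wt\Xi e_i\otimes e_j\wt C.$$

2) The argument in 1) respects the weights, up to shifts. Restrict $\wt O$ along the homomorphisms $\Xi\to\wt\Xi$ and $C\to\wt C$ which send an element to the sum of its lifts. Each bimodule $\wt\Xi e_i\otimes e_j\wt C$ restricts to $\Xi\otimes C,$ so the restriction of $\wt O$ is a perfect weight graded bimodule. There are bimodule maps $O\to\wt O\to O,$ where the first takes the sum of the lifts and the second forgets the starting vertex. Their composition is multiplication by $n.$ Hence $O$ is a direct summand of this restriction.
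\end{proof}

The algebra $\Xi$ is not smooth, so we replace it with a finite cell approximation. Put
$$E_m=\mk\langle s_1,\dots,s_m\rangle,\qquad |s_l|=1,\quad\bw(s_l)=-l,\quad ds_l=\sum_{i+j=l}s_is_j.$$
The union $E_\infty=\bigcup_mE_m$ is the weight graded dual of the reduced bar construction of $\mk[x].$ Therefore the homomorphism $E_\infty\to\Xi$ which sends $s_1$ to $\xi$ and the other generators to zero is a quasi-isomorphism.

\begin{lemma}\label{lem:lift}
For some $m$ there is a perfect weight graded $E_m$-$C$-bimodule $M$ such that $\Xi\Lt_{E_m}M\cong O,$ and $\wt M$ is quasi-isomorphic to a semi-free $\wt E_m$-$\wt C$-bimodule with finitely many generators.
\end{lemma}

\begin{proof}
The perfect derived category commutes with filtered colimits of DG categories, see e.g. \cite{TV}. This also applies to weight graded modules, which are modules over a DG category with the set of objects $\Z.$ By Lemma \ref{lem:O} 2), $O$ is induced from a perfect weight graded $E_m$-$C$-bimodule $M$ for some $m.$

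By Lemma \ref{lem:O} 1), $\wt O$ is quasi-isomorphic to a semi-free $\wt E_\infty$-$\wt C$-bimodule with finitely many generators. Its differential involves only finitely many $s_l.$ So, after increasing $m,$ it is induced from such a bimodule $M'$ over $\wt E_m$ and $\wt C.$ The perfect bimodules $\wt M$ and $M'$ become isomorphic over $\wt E_\infty.$ Hence they become isomorphic after increasing $m$ once more.
\end{proof}

\begin{theo}\label{th:smooth}
With $m$ and $M$ as in Lemma \ref{lem:lift}, put $D=T(E_m,C;M).$

1) The cover $\wt D$ is quasi-equivalent to a finite cell DG category.

2) There is no homological epimorphism from a smooth and proper DG category to $\Perf(D).$
\end{theo}

\begin{proof}
1) We have $\wt D\simeq T(\wt E_m,\wt C;M'),$ where $M'$ is semi-free with finitely many generators. This DG category is freely generated by the lifts of $s_1,\dots,s_m,$ the lifts of $t_1,t_2,$ and the generators of $M'.$ In this order they form a finite cell structure.

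2) Let $e,e'\in D$ be the units of $E_m$ and $C,$ so that $M=eDe'$ and $e'D=C.$ There is a short exact sequence of $E_m$-$D$-bimodules
$$0\to M\otimes_Ce'D\to eD\to E_m\to0.$$
Apply $-\Lt_DC,$ using the projection $D\to C.$ Since $eD\Lt_DC=0$ and $e'D\Lt_DC=C,$ we get $E_m\Lt_DC\cong M[1].$ For the homomorphisms $D\to E_m\to\Xi$ and $D\to C\to\mk[\veps],$ Lemma \ref{lem:lift} and \eqref{eq:O_bar} now give
$$\Xi\Lt_D\mk[\veps]\cong\Xi\Lt_{E_m}M[1]\Lt_C\mk[\veps]\cong\overline O[1].$$
We conclude by Corollary \ref{cor:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part 2)]
The category $D_G$ is a finite disjoint union of copies of $\wt D,$ so it is quasi-equivalent to a finite cell DG category $\cF.$ Transport the action of $G$ to $\Perf(\cF).$ By Proposition \ref{prop:finite_cell}, $\cF$ has a smooth compactification. By Lemma \ref{lem:descent} and Theorem \ref{th:smooth} 2), the crossed product has none, and $\Perf(\cF)$ has no equivariant one.
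\end{proof}

\section{A counterexample to equivariant resolution}\label{sec:proper}

In this section we prove part 1) of Theorem \ref{th:main}. Fix an integer $N\geq\max(7,n+1),$ and put
$$A=\mk[x]/x^N,\qquad R=\mk[y]/y^3,\qquad|y|=1,\quad\bw(y)=-1.$$

We first recall the relation between $R$ and $C$ from \cite[Lemmas 6.5 and 6.6]{E1}. The DG algebra $C$ is the weight graded dual of the reduced bar construction of $R,$ where $t_1,t_2$ are dual to $y,y^2$ up to signs. Thus $C$ maps to the DG algebra $\End^\infty_R(\mk)$ of $A_\infty$-endomorphisms of the right $R$-module $\mk.$ This makes the reduced bar resolution $K$ of $\mk$ a weight graded DG $C$-$R$-bimodule.

The minimal graded resolution of $\mk$ over $R$ is
\begin{equation}\label{eq:periodic}\cdots\xrightarrow{y}L_2\xrightarrow{y^2}L_1\xrightarrow{y}L_0\to\mk.\end{equation}
Here $L_m$ is free on one generator of degree $\lfloor3m/2\rfloor$ and weight $-\lfloor3m/2\rfloor.$ In the total complex this generator has degree $\lfloor m/2\rfloor.$ Since $H^\bullet(C)$ is dual to $\Tor^R(\mk,\mk),$ we conclude that
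\begin{equation}\label{eq:weights_C}H^{-j}(C)\text{ is concentrated in weights }3j\text{ and }3j+1,\qquad j\geq0.\end{equation}
The same then holds for $H^{-j}(\wt C).$

Next, let $P\to A$ be the minimal semi-free resolution of the connected weight graded algebra $A.$ Its space of generators in degree $-j$ is $\Tor^A_{j+1}(\mk,\mk).$ So $P=\mk\langle x_0,x_1,\dots\rangle,$ where $|x_j|=-j,$ $x_0\mapsto x,$ and
$$\bw(x_j)=\begin{cases}jN/2+1&\text{for }j\text{ even},\\(j+1)N/2&\text{for }j\text{ odd}.\end{cases}$$
Since $N\geq7,$ we have
\begin{equation}\label{eq:weights_P}\bw(x_j)>3j+1\qquad\text{for all }j\geq1.\end{equation}

We define a weight-preserving homomorphism $f:P\to C$ by induction, starting with $f(x_0)=t_1.$ For $j\geq1,$ the element $f(dx_j)$ is a cycle of degree $1-j$ and weight $\bw(x_j).$ By \eqref{eq:weights_C} and \eqref{eq:weights_P} it has a primitive of the same weight, which we take as $f(x_j).$ This is a version of the weight argument in \cite[Theorem 6.3]{E1}, where $N=6.$ The larger exponent will give us uniqueness as well as existence.

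Regard $K$ as a $P$-$R$-bimodule via $f,$ and put
$$B=T(P,R;K).$$

\begin{theo}\label{th:proper}
1) The DG algebra $B$ is proper, with cohomology of dimension $N+4,$ and it has no categorical resolution.

2) Its cover $\wt B$ is quasi-isomorphic to a finite-dimensional DG algebra.
\end{theo}

For $n\leq6$ we may take $N=7.$ For $n=2$ this gives the $11$-dimensional $A_\infty$-algebra mentioned in the abstract. We deduce the main theorem before proving Theorem \ref{th:proper}.

\begin{proof}[Proof of Theorem \ref{th:main}, part 1)]
The category $B_G$ is a finite disjoint union of copies of $\wt B,$ so it is Morita equivalent to a finite-dimensional DG algebra $F.$ Transport the action of $G$ to $\Perf(F).$ By Theorem \ref{th:Orlov}, $F$ has a resolution. By Lemma \ref{lem:descent} and Theorem \ref{th:proper} 1), the crossed product has none, and $\Perf(F)$ has no equivariant one.
\end{proof}

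\begin{proof}[Proof of Theorem \ref{th:proper}, part 1)]
We argue as in \cite[Theorem 6.4]{E1}. Choose a weight-preserving, strictly unital $A_\infty$-quasi-inverse $A\to P.$ Its first component sends $x$ to $x_0,$ because $x_0$ spans the weight one part of $P.$ The composition
$$A\to P\xrightarrow{f}C\to\End^\infty_R(\mk)$$
defines an $A_\infty$ $A$-$R$-bimodule structure on a one-dimensional space $\mk z,$ with $|z|=0.$ The glued minimal $A_\infty$-algebra $A\oplus R\oplus\mk z$ is quasi-isomorphic to $B.$ As $x$ acts by $t_1,$ we have $\mu_3(x,z,y)=\pm z.$ By the definition of gluing, $\mu_3(x,v,y)=0$ for $v\in A\oplus R.$ So the supertrace of $v\mapsto\mu_3(x,v,y)$ is $\pm1,$ and Proposition \ref{prop:Efimov} 1) applies.
\end{proof}

For part 2) we need two lemmas. The first says that, up to homotopy, the cover of $f$ factors through the subalgebra $Q$ from Section \ref{sec:subalgebra}.

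The algebra $\wt A$ is the path algebra of the $n$-cycle modulo the paths of length $N.$ Since $N\geq n+1,$ Lemma \ref{lem:Q} gives a surjection $\pi:\wt A\to\Lambda.$ The DG algebra $\wt P$ is semi-free over $S,$ and $Q\to\Lambda$ is a surjective quasi-isomorphism. Hence the composition $\wt P\to\wt A\to\Lambda$ lifts to a weight-preserving homomorphism $\lambda:\wt P\to Q$ which is the identity on $S.$ Let $f':\wt P\to\wt C$ be the composition of $\lambda$ with the inclusion $Q\subset\wt C.$

\begin{lemma}\label{lem:homotopy}
The homomorphisms $\wt f,f':\wt P\to\wt C$ are homotopic. In particular, the restrictions of $\wt K$ along $\wt f$ and along $f'$ are isomorphic in $D(\wt P^{op}\otimes\wt R).$
\end{lemma}

\begin{proof}
We construct a weight-preserving map of $S$-bimodules $h:\wt P\to\wt C$ of degree $-1$ such that
$$h(uv)=h(u)f'(v)+(-1)^{|u|}\wt f(u)h(v),\qquad\wt f-f'=dh+hd.$$
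The first identity determines $h$ from arbitrary values on the free generators, and it suffices to check the second on the generators.

Both homomorphisms send the lifts of $x_0$ to the corresponding arrows $a_i,$ since $Q\to\Lambda$ is bijective in weight one. We let $h$ vanish on these generators. Now let $v$ be a lift of $x_j,$ $j\geq1,$ and suppose that $h$ has been constructed on the lifts of $x_0,\dots,x_{j-1}.$ The element
$$c=\wt f(v)-f'(v)-h(dv)$$
is then defined, and $dc=(\wt f-f')(dv)-dh(dv)=h(d^2v)=0.$ It has degree $-j$ and weight $\bw(x_j).$ By \eqref{eq:weights_C} and \eqref{eq:weights_P} it is a boundary. We take for $h(v)$ a primitive with the same weight, source and target. This completes the construction of $h.$

The triple $(\wt f,h,f')$ defines a homomorphism from $\wt P$ to the standard path object $\wt C^I.$ The two projections $\wt C^I\to\wt C$ have a common section which is a quasi-isomorphism. Therefore they induce isomorphic restriction functors on the derived categories of bimodules. This proves the last assertion.
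\end{proof}

The second lemma provides a finite-dimensional model of the gluing bimodule. It is not a formal consequence of Proposition \ref{prop:filtration}, because over a DG algebra with elements of positive degree a morphism in the derived category between finite-dimensional modules need not be represented by a roof of finite-dimensional modules.

\begin{lemma}\label{lem:finite}
There is a finite-dimensional DG $\Lambda$-$\wt R$-bimodule $W$ whose restriction to $Q$ is isomorphic to $\wt K$ in $D(Q^{op}\otimes\wt R).$
\end{lemma}

\begin{proof}
The right $\wt R$-module $e_j\wt K$ is quasi-isomorphic to the one-dimensional module $S_j$ at the vertex $j.$ By Proposition \ref{prop:filtration}, $\wt K$ is isomorphic to the restriction of a $\Lambda$-$\wt R$-bimodule with a finite filtration whose subquotients are quasi-isomorphic to shifts of the bimodules $\Lambda e_i\otimes S_j.$ By induction on the length of this filtration, it is enough to prove the following.

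\smallskip
\noindent{\bf Claim.} {\it Let $Y$ be a finite-dimensional DG $\Lambda$-$\wt R$-bimodule. The cone of any morphism $\varphi:\Lambda e_i\otimes S_j\to Y$ in the derived category is isomorphic to a finite-dimensional DG bimodule.}
\smallskip

Passing to the cover in \eqref{eq:periodic}, we get a semi-free resolution $J=\bigoplus_{m\geq0}J_m$ of $S_j,$ where $J_m=e_j\wt L_m[m].$ The summand $J_m$ is three-dimensional and lies in degrees $\geq\lfloor m/2\rfloor.$ The bimodule $\Lambda e_i\otimes J$ is semi-free, so $\varphi$ is represented by a morphism of DG bimodules $\varphi':\Lambda e_i\otimes J\to Y.$ Put
$$J_{(m)}=d(J_{m+1})\oplus\bigoplus_{l>m}J_l\subset J.$$
This DG submodule has finite codimension and lies in degrees $\geq\lfloor m/2\rfloor.$ It is acyclic because \eqref{eq:periodic} is exact.

Since $Y$ is bounded and $\Lambda$ lies in degree zero, $\varphi'$ vanishes on $\Lambda e_i\otimes J_{(m)}$ for large $m.$ Hence $\varphi$ is represented by a morphism of finite-dimensional DG bimodules $\Lambda e_i\otimes(J/J_{(m)})\to Y.$ Its cone is finite-dimensional, which proves the claim.
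\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proper}, part 2)]
We have $\wt B=T(\wt P,\wt R;\wt K),$ where $\wt P$ acts on $\wt K$ via $\wt f.$ By Lemma \ref{lem:homotopy}, we may let $\wt P$ act via $\lambda:\wt P\to Q$ instead, without changing the quasi-isomorphism class of this algebra. By Lemma \ref{lem:finite}, we may then replace $\wt K$ with $W.$ By the choice of $\lambda,$ the action of $\wt P$ on $W$ factors as $\wt P\to\wt A\xrightarrow{\pi}\Lambda.$ Thus
$$\wt B\simeq T(\wt P,\wt R;W)\simeq T(\wt A,\wt R;W).$$
The last DG algebra is finite-dimensional, since $\wt A,$ $\wt R$ and $W$ are.
\end{proof}

\end{document}
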